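\documentclass[leqno,12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof that dense arrangements\\ are locally very dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solymosi proved that if $n$ points and $n$ lines in the plane have at
least $cn^{4/3}$ incidences and $n\geq n_0(k,c)$, then some $k$ of the
points are in general position and are pairwise joined by lines of the
arrangement. His proof uses the Regularity Lemma, a counting lemma,
Matou\v sek's partition theorem and the Szemer\'edi--Trotter theorem.
We give a short proof from first principles. It quotes no other
result, and uses only counting and the pigeonhole principle.
\end{abstract}

\section{Introduction}

By the theorem of Szemer\'edi and Trotter \cite{ST}, $n$ points and
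$n$ lines in the real plane have $O(n^{4/3})$ incidences. One of the
first results on the structure of arrangements that reach this order
of magnitude is due to Solymosi \cite{So}: they contain complete
geometric graphs of any fixed size. Other subconfigurations are
studied in \cite{MS,BF}, and a three-dimensional analogue is proved in
\cite{SZe}. Recently Solymosi and Tidor \cite{SoT} conjectured a full
description of these arrangements, and reported an AI-generated proof
of it that has not yet been verified.

\medskip

The aim of this note is to give a simple proof of Solymosi's theorem.
The original argument has two steps. Matou\v sek's partition theorem
\cite{M2} gives a small set of points that contains quadratically many
collinear $k$-tuples. Then Szemer\'edi's Regularity Lemma \cite{Sz}
and a counting lemma give many cliques in that set, and the
Szemer\'edi--Trotter theorem is used to control the degenerate ones.
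Suk and Zhou \cite{SZh} have another proof, which also covers curves.
It rests on a refined $r$-division theorem for planar graphs, the
Pach--Sharir incidence bound and the removal lemma.

\medskip

We keep Solymosi's two steps, and his device of breaking each line into
runs of $k$ consecutive points, but we need none of these tools. To
find the small set we sort the points and cut the list into equal
pieces. To find the clique we show that, if there were none, we could
go on packing disjoint sparse rectangles into the adjacency matrix
until their total area exceeded that of the matrix. As in \cite{So},
the resulting threshold is of tower type.

\medskip

Points are in {\em general position} if no line contains three of them.

\begin{theorem}[Solymosi]\label{main}
Let $k$ be a positive integer and let $c>0$. There is an
$n_0=n_0(k,c)$ with the following property. If a set $P$ of
$n\geq n_0$ points and a set $L$ of $n$ lines in the plane have at
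least $cn^{4/3}$ incidences, then $P$ contains $k$ points in general
position, every two of which lie on a line of $L$.
\end{theorem}

We also recover the locality observed in \cite{So}: for $k\geq2$, at
most $k-2$ points of $P$ lie strictly between any two of the $k$
points.

\section{Proof of Theorem 1}

We may assume that $k\geq2$ and $c\leq1$. Rotate the plane so that no
line of $L$ is vertical and the points of $P$ have distinct
$x$-coordinates. On each line of $L$, divide the points of $P$ into
disjoint runs of $k$ consecutive points, leaving fewer than $k$ over.
Call these runs {\em blocks}. Two distinct points are {\em adjacent} if
some block contains both. Since blocks on the same line are disjoint,
\begin{itemize}
\item[(a)] two distinct points lie in at most one common block;
\item[(b)] three collinear, pairwise adjacent points lie in a common
block.
\end{itemize}
A {\em complete $k$-tuple} is a set of $k$ pairwise adjacent points, no
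three of which lie in a common block. By (b) it is in general position.
So the theorem and the remark after it follow once we find a complete
$k$-tuple.

\medskip

We begin with the case of quadratically many blocks. The statement is
essentially the one used in \cite{So}, and for $k=3$ it goes back to
Ruzsa and Szemer\'edi \cite{RS}. We prove it directly.

\begin{lemma}\label{dense}
For every $0<\delta<1$ there is an $m_0=m_0(k,\delta)$ such that the
following holds for $m\geq m_0$. If $V\subseteq P$ has at most $m$
points and contains at least $\delta m^2$ blocks, then $V$ contains a
complete $k$-tuple.
\end{lemma}

Put $\eta=\delta/3$ and $\alpha=\eta^{2k}/k$. A set $D$ of ordered
pairs of points is {\em sparse} if at most $\eta|D|$ of its pairs are
adjacent. A disjoint union of sparse sets is sparse. A {\em hole} in
$A\times B$ is a sparse product $S\times T\subseteq A\times B$ with
$|S||T|\geq\alpha|A||B|$. When there are no holes, the standard greedy
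embedding works (compare \cite{GRR}).

\begin{lemma}\label{greedy}
Let $A_1,\ldots,A_k\subseteq P$ be sets, not necessarily distinct, with
more than $k^3/\alpha$ points each. If no $A_i\times A_j$ with $i<j$
has a hole, then there is a complete $k$-tuple $p_1,\ldots,p_k$ with
$p_i\in A_i$.
\end{lemma}

\begin{proof}
We choose the points in order. When $p_i$ is to be chosen, let $C_j$,
for $j\geq i$, be the set of points of $A_j$ adjacent to all of
$p_1,\ldots,p_{i-1}$. We maintain the inequalities
$|C_j|\geq\eta^{i-1}|A_j|$, which are trivial for $i=1$.

For $j>i$, let $S_j$ be the set of points of $C_i$ that are adjacent to
fewer than $\eta|C_j|$ points of $C_j$. The product $S_j\times C_j$ is
sparse but is not a hole in $A_i\times A_j$, so
\[
|S_j||C_j|<\alpha|A_i||A_j|\leq|C_i||C_j|/k .
\]
Thus each of the at most $k-1$ sets $S_j$ has fewer than $|C_i|/k$
points, and at least $|C_i|/k\geq\alpha|A_i|>k^3$ points of $C_i$ lie
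in none of them. By (a), the blocks that contain two of
$p_1,\ldots,p_{i-1}$ cover at most $k^3$ points. Choose $p_i\in C_i$
outside these blocks and outside every $S_j$. Then no three of
$p_1,\ldots,p_i$ lie in a block, and the inequalities hold at the next
step.
\end{proof}

We now refine a partition of $V$ repeatedly, as in the proof of the
Regularity Lemma \cite{Sz}. The idea of refining along sparse pairs
comes from Fox's proof of the removal lemma \cite{Fox}; see also
\cite{CF}. Those proofs measure progress by the mean square density or
by entropy, through a defect form of a convexity inequality. We set the
holes aside for good, and only add up their areas.

\begin{proof}[Proof of Lemma \ref{dense}]
Throughout this proof we consider only the blocks inside $V$. Define
\[
M_0=1,\qquad M_{t+1}=M_t4^{M_t},\qquad
s=\left\lfloor\frac1{\alpha\eta}\right\rfloor+1,\qquad
m_0=\frac{M_sk^3}{\alpha\eta}.
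\]
Suppose that $V$ contains no complete $k$-tuple. The {\em cells} of a
partition of $V$ are the products $A\times B$ of two of its parts,
possibly equal. For $t=0,1,\ldots,s$ we construct a partition of $V$
into at most $M_t$ parts, and a sparse union $D_t$ of its cells, with
\begin{equation}\label{area}
|D_t|\geq t\alpha\eta m^2 .
\end{equation}
For $t=s$ this contradicts $|V\times V|\leq m^2$.

Start with the trivial partition and $D_0=\emptyset$. Given stage
$t<s$, call a cell {\em open} if it is disjoint from $D_t$ and has a
hole. Choose one hole in each open cell, and add all these holes to
$D_t$. The resulting set $D_{t+1}$ is a disjoint union of sparse sets,
so it is sparse. Refine the partition by both sides $S$ and $T$ of
every chosen hole $S\times T$. Each part is cut by at most $2M_t$ such
sets, so there are now at most $M_{t+1}$ parts, and $D_{t+1}$ is a
union of the new cells.

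It remains to estimate the area added. Consider the partition of stage
$t$, and discard two kinds of blocks.
\begin{itemize}
\item Blocks with two distinct points that form a pair of $D_t$. Since
$D_t$ is sparse, (a) shows that there are at most $\eta m^2$ of them.
\item Blocks that meet a part with at most $k^3/\alpha$ points. By (a)
each point is in at most $m$ blocks, so there are at most
$M_t(k^3/\alpha)m\leq\eta m^2$ of them.
\end{itemize}
At least $\eta m^2$ blocks remain. Let $\{v_1,\ldots,v_k\}$ be one of
them, and let $A_i$ be the part containing $v_i$. By Lemma
\ref{greedy}, some cell $A_i\times A_j$ with $i<j$ has a hole. This
cell is open, because $(v_i,v_j)\notin D_t$ and $D_t$ is a union of
cells. So every remaining block supplies a pair that lies in an open
cell, and by (a) these pairs are different. The open cells therefore
contain at least $\eta m^2$ pairs, and the chosen holes contain at
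least $\alpha\eta m^2$. This gives (\ref{area}) for $t+1$.
\end{proof}

The last step is to find a set to which Lemma \ref{dense} applies. We
cut along every $h$-th level of the arrangement and then vertically, an
idea taken from Matou\v sek's construction of planar cuttings
\cite{M1}. The shape of the pieces does not matter here, so the
construction reduces to sorting the points.

\begin{lemma}\label{sort}
For any positive integers $h$ and $m$, the set $P$ can be divided into
$\lceil n/m\rceil$ groups of at most $m$ points each, so that all but
at most $n^2/h+nh/m$ blocks lie inside a group.
\end{lemma}

\begin{proof}
The {\em level} $\lambda(z)$ of a point $z$ of the plane is the number
of lines of $L$ that pass strictly below $z$. Given a shift
$u\in\{0,\ldots,h-1\}$, divide the plane into {\em bands} according to
the value of $\lfloor(\lambda(z)+u)/h\rfloor$.

The {\em segment} of a block is its convex hull. Suppose that a segment
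is met by $w$ lines of $L$ other than its own. Each of the remaining
lines passes strictly below all of the segment or below none of it, so
the largest and smallest levels on the segment differ by at most $w$.
Hence the segment meets more than one band for at most $w$ of the $h$
shifts. The segments on one line are disjoint, so their numbers $w$ add
up to at most $n$, and the total over all lines is at most $n^2$. We
can therefore fix a shift for which at most $n^2/h$ segments meet more
than one band. Discard the blocks of these segments.

List the points of $P$ band by band, and from left to right within each
band. Form the groups by cutting the list after every $m$-th point.
There are fewer than $n/m$ cuts, so it is enough to show that each cut
splits at most $h$ of the remaining blocks.

Consider a cut between consecutive points $p,q$ of the list. Fix a
vertical line $\ell$ strictly between $p$ and $q$ that contains no
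crossing of two lines of $L$. If the cut splits a remaining block, then
$p$, $q$ and the segment of the block all lie in the same band, and the
segment crosses $\ell$. But the lines of $L$ meet $\ell$ in $n$ points
with the distinct levels $0,1,\ldots,n-1$. At most $h$ of these points
are in the band of $p$, and each of them lies on at most one segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=c/(4k)$. The number of blocks is at least $4an^{4/3}-n$. Apply
Lemma \ref{sort} with
\[
h=\left\lceil\frac{n^{2/3}}{a}\right\rceil,\qquad
m=\left\lceil\frac{h}{an^{1/3}}\right\rceil ,
\]
so that $n^2/h$ and $nh/m$ are both at most $an^{4/3}$. As $n$ grows,
$m/n^{1/3}$ tends to $1/a^2$. So for $n\geq n_0(k,c)$ we have
\[
n\leq an^{4/3}\qquad\mbox{and}\qquad
m_0(k,a^3/4)\leq m\leq 2n^{1/3}/a^2\leq n .
\]
Then at least $an^{4/3}$ blocks lie inside groups, and there are at
most $2n/m$ groups. Some group therefore contains at least
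\[
\frac{an^{1/3}m}{2}\geq\frac{a^3}{4}\,m^2
\]
blocks. It has at most $m$ points, so by Lemma \ref{dense} it contains
a complete $k$-tuple.
\end{proof}

\end{document}
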